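\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\partial}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tordva}{(\C^\times)^2}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\begin{document}
\title[A closed formula for tropical Lagrangians]
{A closed formula for the tropical-to-Lagrangian correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mikhalkin proved that every even primitive tropical curve in a Delzant
polyhedral domain lifts to a Lagrangian in the corresponding symplectic
toric variety. We give a short self-contained proof, valid in all
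dimensions and for vertices of any multiplicity.

Over a vertex the Lagrangian is given by one closed formula, which
compresses a holomorphic pair-of-pants into the preimage of a disk.
The ends of the compressed surface continue smoothly as straight
cylinders over the edges, so they need not be cut off or matched.
\end{abstract}
\maketitle

\section{Background material}
\subsection{Symplectic toric varieties}
Let $\Lambda\approx\Z^n$ be a lattice, $A$ an affine space over
$\Lambda\otimes\R$, and $\Theta=(\Lambda^*\otimes\R)/2\pi\Lambda^*$.
In dual integral coordinates $x_j$ on $A$ and $y_j$ on $\Theta$, the
symplectic form of $A\times\Theta$ is
\[
\omega=\sum dx_j\wedge dy_j=d\langle x,dy\rangle .
\]
For a primitive vector $u\in\Lambda$ put
\begin{equation}\label{Tu}
T_u=\{y\in\Theta\ |\ \langle u,y\rangle\equiv\pi \bmod 2\pi\}.
\end{equation}
This is a translate of the $(n-1)$-torus $\Theta_u$ conormal to $u$,
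and $T_{-u}=T_u$. If $I\subset A$ is an interval parallel to $u$, then
the cylinder $I\times T_u$ is Lagrangian.

A finite intersection $\Delta\subset A$ of closed half-spaces is a
{\em Delzant polyhedral domain} if near each $w\in\Delta$ it is given by
$x_1,\dots,x_k\ge0$ in suitable integral affine coordinates centered
at $w$. We call $k$ the {\em codimension} of $w$. Such a domain defines
a symplectic toric variety $M_\Delta$ with moment map
$\mu:M_\Delta\to\Delta$, see \cite{De}. By construction
$\mu^{-1}(\Int\Delta)=\Int\Delta\times\Theta$, and over a neighborhood
of $w$ the functions
\begin{equation}\label{chart}
\zeta_j=\sqrt{2x_j}\,e^{iy_j}\quad(j\le k),\qquad x_j,\ y_j\quad(j>k)
\end{equation}
identify $M_\Delta$ with an open subset of
$\C^k\times(\R\times S^1)^{n-k}$.

\subsection{Tropical curves in a polyhedral domain}
The terminology is that of \cite{Mi}. Let $\Gamma$ be a connected finite
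3-valent graph, possibly with half-open edges. Let $h:\Gamma\to A$ map
each edge homeomorphically onto a segment or a ray of rational slope.
We require that at each vertex the three outgoing primitive vectors add
up to zero, and that no other point of $\Gamma$ has the same image as a
vertex. We also require that $h^{-1}(\dd\Delta)$ is a finite set which
contains no vertices and on which $h$ is injective.

The image $C$ of a one-dimensional component of $h^{-1}(\Delta)$ is a
{\em primitive tropical curve in $\Delta$}. We write $V_C$ for its set
of vertices, $\Sigma(C)$ for the finite set where its edges cross, and
$\dd C=C\cap\dd\Delta$.

Since $\Delta$ is convex, a point $w\in\dd C$ is the endpoint of an edge
of $C$ whose interior lies in $\Int\Delta$. Let $(b_1,\dots,b_n)$ be the
inward primitive vector of this edge in the coordinates used in
\eqref{chart}. The positive integers $b_1,\dots,b_k$ are the
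{\em boundary momenta} at $w$.

\begin{defn}
The curve $C$ is {\em even} if at each point of $\dd C$ either $k=1$ and
$b_1=2$, or $k=2$ and $b_1=b_2=1$.
\end{defn}

The edges at $v\in V_C$ span an affine plane $A_v$. Let
$\Lambda_v\subset\Lambda$ consist of the vectors parallel to $A_v$. The
{\em multiplicity} $m(v)$ is the index in $\Lambda_v$ of the sublattice
generated by the primitive vectors of these edges. We put
$\delta(v)=(m(v)-1)/2$.

\section{Main result}
Fix a Euclidean metric on $A$. Let $U_\epsilon(v)\subset A_v$ be the open
disk of radius $\epsilon$ centered at $v$, let $U_\epsilon(V_C)$ be the
union of these disks, and let $P$ be a sphere with three punctures.

\begin{defn}[\cite{Mi}]\label{dLr}
The curve $C$ is {\em Lagrangian-realizable} if there are a manifold $L$
and proper Lagrangian immersions $\nu_\epsilon:L\to M_\Delta$, depending
smoothly on a small $\epsilon>0$, such that the following holds.
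\begin{itemize}
\item[(i)] The set $\mu(\nu_\epsilon(L))$ lies in
$C\cup U_\epsilon(V_C)$. If a point $x$ of an edge with primitive vector
$u$ is not in $U_\epsilon(V_C)\cup\dd C\cup\Sigma(C)$, then
$\nu_\epsilon(L)\cap\mu^{-1}(x)$ is a translate of $\Theta_u$.
\item[(ii)] For $v\in V_C$ put $W=\mu^{-1}(U_\epsilon(v))$. Then
$\nu_\epsilon^{-1}(W)\approx P\times(S^1)^{n-2}$, and there is a
diffeomorphism of pairs
\[
(W,\ \nu_\epsilon(L)\cap W)\approx(\tordva,R_v)\times(S^1)^{n-2}.
\]
Here $R_v$ is an irreducible immersed rational holomorphic curve with
three punctures and $\delta(v)$ ordinary (hence positive) nodes.
\end{itemize}
\end{defn}

\begin{theorem}[Mikhalkin \cite{Mi}]\label{main}
Let $\Delta$ be a Delzant polyhedral domain. If a primitive tropical
curve $C\subset\Delta$ is even, then it is Lagrangian-realizable.
\end{theorem}

The proof is in Section \ref{s-proof}. Over an edge we take the cylinder
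with fiber $T_u$. Over a vertex we start from a holomorphic
pair-of-pants, viewed as an exact Lagrangian $(x,y)$ with
$\langle x,dy\rangle=df$, and replace it by
\begin{equation}\label{formula}
X=\frac{x}{\sqrt{a+|x|^2}},\qquad Y=y+\frac fa\,x^* .
\end{equation}
Here $a>0$ is a constant and $x^*$ is the covector dual to $x$ in the
metric. The new surface is Lagrangian and lies over the unit disk. The
old one approached three cylinders exponentially fast at infinity. The
new one is therefore tangent to them to infinite order over the unit
circle, and we simply take its union with them.

\begin{rmk}
The proof in \cite{Mi} starts from a twisted holomorphic line. Each end
is written as the graph of a closed 1-form in a cotangent neighborhood of
a cylinder, the form is shown to be exact, and its primitive is cut off.
Vertices of higher multiplicity are obtained through monomial coverings,
and their nodes are counted by results of \cite{Mi05}. A further lemma
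joins the pieces along the edges. See \cite[Appendix H]{Ev} for an
exposition, \cite{Wo} for an extension to almost toric manifolds, and
\cite{Ch} for the cut-off on other twisted curves.

There are other constructions. Matessi \cite{Ma} uses a generating
function on a blown-up coamoeba and glues by Legendre transforms. Hicks
\cite{Hi} lifts tropical hypersurfaces by surgery on two Lagrangian
sections. Mak and Ruddat \cite{MR} lift tropical curves to Calabi--Yau
threefolds.

In the proof below, formula \eqref{formula} replaces the cotangent
neighborhoods and the cut-off. It applies directly to every multiplicity,
so no coverings are needed, and the nodes are counted by Pick's formula.
The phase $\pi$ in \eqref{Tu} makes the joining lemma unnecessary.
\end{rmk}

\begin{rmk}
The hyperk\"ahler twist, the cylinders and the caps over $\dd C$ are taken
from \cite{Mi}. The node count in Lemma \ref{curve} is known, cf.\
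\cite[Corollary 8.20]{Mi05}, and our argument uses the familiar
triangular coamoeba of a line, as does \cite{Ma}. Twisted real curves of
this kind are also discussed in \cite{TWZ}. The function $f$ is a multiple
of the Bloch--Wigner dilogarithm \cite{Za}. Formula \eqref{formula} comes
from a contact transformation of the classical hodograph type, and
Lemma \ref{stable} is standard, cf.\ \cite[Chapter III]{GG}. The
contribution of this paper is the use of \eqref{formula} to make the ends
cylindrical, which we have not seen elsewhere. None of the results quoted
in these two remarks is assumed in the proof.
\end{rmk}

\section{Two-dimensional examples}
\subsection{Example: the tropical line}
Let $C\subset\R^2$ consist of the rays in the directions $(-1,0)$,
$(0,-1)$ and $(1,1)$. For $z\in\C\smallsetminus\{0,1\}$ put
\[
x=(\log|z|,\ \log|1-z|),\qquad y=(\arg(1-z)-\pi,\ \pi-\arg z).
\]
Then $\langle x,dy\rangle=dD$ for
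$D(z)=\im\operatorname{Li}_2(z)+\arg(1-z)\log|z|$. For large $a$, the
Lagrangian of Section \ref{s-proof} is the union of the surface
\[
z\mapsto\Big(\frac{\epsilon x}{\sqrt{a+|x|^2}},\ y+\frac{D(z)}a\,x\Big)
\]
with the cylinders $y_1=\pi$, $y_2=\pi$ and $y_1+y_2=\pi$ over the parts
of the three rays outside $U_\epsilon(0)$.

\subsection{Example: a Klein bottle in $\C^2$}
Following \cite{Mi}, let $\Delta=\R^2_{\ge0}$ and join the vertex $(2,2)$
to the points $(0,0)$, $(5,0)$ and $(0,5)$. This curve is even and its
vertex has multiplicity 5. The construction gives a pair-of-pants with
two nodes, closed up by a disk and two M\"obius bands. It is an immersed
Lagrangian Klein bottle.

\section{Proof of Theorem \ref{main}}\label{s-proof}
Up to and including Corollary \ref{vertex} we take $n=2$ and $A=\R^2$,
with an arbitrary Euclidean metric. Let $U\subset\R^2$ be the open unit
disk.

\begin{lem}\label{identity}
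Let $(x,y)$ be a smooth map from a surface to $\R^2\times\Theta$ with
$\langle x,dy\rangle=df$. For every $a>0$ the map $(X,Y)$ given by
\eqref{formula} pulls $\omega$ back to zero.
\end{lem}
\begin{proof}
Put $\rho=\sqrt{a+|x|^2}$, so that $\langle x,dx^*\rangle=\rho\,d\rho$.
Then
\[
\langle X,dY\rangle
=\frac1\rho\Big(df+\frac{|x|^2}a\,df+\frac fa\,\rho\,d\rho\Big)
=\frac{\rho\,df+f\,d\rho}a=d\Big(\frac{\rho f}a\Big).\qedhere
\]
\end{proof}

Let $u_1,u_2,u_3\in\Z^2$ be primitive vectors with zero sum, numbered so
that $m=\det(u_1,u_2)>0$. The covectors $u_j^\perp=\det(u_j,\cdot)$ are
also primitive with zero sum. Realize $P$ as the set of points
$(Z_1:Z_2:Z_3)$ with $Z_1+Z_2+Z_3=0$ and all $Z_j\ne0$. Define
$(x,y):P\to\R^2\times\Theta$ by
\[
x=-\sum\log|Z_j|\;u_j,\qquad y=\sum\arg Z_j\;u_j^\perp .
\]
In the coordinate $z$ given by $(z:1-z:-1)$ this reads
\begin{equation}\label{xy}
\begin{split}
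x&=-\log|z|\;u_1-\log|1-z|\;u_2,\\
y&=\arg z\;u_1^\perp+\arg(1-z)\,u_2^\perp+\pi u_3^\perp .
\end{split}
\end{equation}
A cyclic renumbering puts any of the three punctures at $z=0$, so it
will suffice to study that one. Complex conjugation of $P$ preserves $x$
and changes the sign of $y$.

Identify $\R^2\times\Theta$ with $\tordva$ by the twisted coordinates
\[
w_1=e^{x_1-iy_2},\qquad w_2=e^{x_2+iy_1}.
\]
In these coordinates $\omega=\im(d\log w_1\wedge d\log w_2)$.

\begin{lem}\label{curve}
The map $(x,y)$ is a proper holomorphic immersion, and the form
$\langle x,dy\rangle$ is closed. The only multiple points of the image
$R$ are $(m-1)/2$ ordinary nodes. In particular, $m$ is odd.
\end{lem}
\begin{proof}
In the twisted coordinates the map is $\prod Z_j^{-u_j}$. It is proper and
holomorphic, and it is an immersion because $u_1$ and $u_2$ are linearly
independent. A holomorphic 2-form vanishes on a holomorphic curve, so
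$d\langle x,dy\rangle=0$.

The value of $x$ determines $|z|$ and $|1-z|$, and hence $z$ up to
conjugation. So the multiple points are double, and they come from the
pairs $\{z,\bar z\}$ with $\im z>0$ and $2y(z)=0$. Let $\alpha,\beta$ be
the angles at $0$ and $1$ of the triangle $(0,1,z)$. They identify the
upper half-plane with $\{\alpha,\beta>0,\ \alpha+\beta<\pi\}$, and
\[
y=\alpha u_1^\perp-\beta u_2^\perp+\pi u_3^\perp .
\]
Thus the double points correspond to the interior lattice points of the
triangle with vertices $0$, $u_1^\perp$, $-u_2^\perp$. This triangle has
area $m/2$ and primitive sides. By Pick's formula it has $(m-1)/2$
interior lattice points.

Both $x$ and $y$ are local coordinates at a non-real $z$. The two tangent
planes at a double point are the graphs of the invertible maps
$\pm\,dy\circ(dx)^{-1}$, so they are transverse.
\end{proof}

Near the puncture $z=0$ write
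\[
z=\exp(-t^{-1/2}+i\varphi),\qquad t>0,\quad\varphi\in\R/2\pi\Z,
\]
and add the circle $t=0$. Doing the same at the other punctures gives a
compact surface $\bar P$. Call a smooth function of $(t,\varphi)$
{\em flat} if it vanishes at $t=0$ with all its derivatives, and write
$\simeq$ for equality up to flat terms. Flatness is preserved by
differentiation and by multiplication by any real power of $t$. Since $z$
is flat, \eqref{xy} gives
\begin{equation}\label{end}
x\simeq t^{-1/2}u_1,\qquad y\simeq\varphi\,u_1^\perp+\pi u_3^\perp .
\end{equation}

\begin{lem}\label{ends}
The form $\langle x,dy\rangle$ has a primitive $f$ which is flat at all
three ends. For every $a>0$ and $s\ge0$ the map
\[
\Phi_{a,s}=\Big(\frac x{\sqrt{a+|x|^2}},\ y+sfx^*\Big):P\to U\times\Theta
\]
extends smoothly to $\bar P$. Along $\dd\bar P$ it continues smoothly,
as an immersion, into the three half-cylinders
$(\R_{>0}u_j\smallsetminus U)\times T_{u_j}$.
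\end{lem}
\begin{proof}
Since $\langle u_1,u_1^\perp\rangle=0$, the coefficients of
$\langle x,dy\rangle$ are flat by \eqref{end}. This closed form thus
vanishes on $\dd\bar P$, whose components generate $H_1(\bar P)$. So it
has a primitive $f$, which is constant on each boundary circle. The form
is odd under conjugation, so we may replace $f$ by its odd part.
Conjugation preserves each boundary circle, so the three constants are
now zero and $f$ is flat.

Then $fx^*$ is flat as well, and $t^{1/2}x\simeq u_1$. Therefore
\begin{equation}\label{seam}
\Phi_{a,s}\simeq\Big(\frac{u_1}{\sqrt{|u_1|^2+at}},\
\varphi\,u_1^\perp+\pi u_3^\perp\Big).
\end{equation}
We have $\langle u_1,\pi u_3^\perp\rangle=\pi m\equiv\pi$, since $m$ is
odd. Hence the right-hand side, taken for all $t>-|u_1|^2/a$, is a
diffeomorphism onto $\R_{>0}u_1\times T_{u_1}$. The values $t\le0$ give
the part lying outside $U$. It remains to extend the flat term in
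\eqref{seam} by zero to $t\le0$.
\end{proof}

To compare $\Phi_{a,s}(P)$ with $R$ we recall the stability of nodal
immersions.

\begin{lem}\label{stable}
Let $F_s:S\to N$, $s\in[0,1]$, be a smooth family of maps from a compact
surface to a compact 4-manifold, with $F_s^{-1}(\dd N)=\dd S$. Suppose
that $F_0$ is an immersion transverse to $\dd N$ whose only multiple
points are transverse double points in $\Int N$. Then for small $s$ the
same is true of $F_s$, and $(N,F_s(S))$ is diffeomorphic to $(N,F_0(S))$.
\end{lem}
\begin{proof}
By compactness the conditions on $F_0$ are $C^1$-open, so they hold for
$s\le s_0$. Each sheet of
$\bigcup_s F_s(S)\times\{s\}\subset N\times[0,s_0]$ is locally given by
two equations. At any point, consider the equations of the sheets through
it, the equation of $\dd N$ if the point lies there, and the function
$s$. By transversality their differentials are independent. So locally
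there is a vector field $\xi$ with $ds(\xi)=1$ which is tangent to the
sheets and to $\dd N\times[0,s_0]$. A partition of unity gives such a
field globally, and its flow is the required diffeomorphism.
\end{proof}

\begin{coro}\label{vertex}
For large $a$, the map $\Phi_{a,1/a}$ and the three half-cylinders of
Lemma \ref{ends} form a smooth Lagrangian immersion, and
\[
(U\times\Theta,\ \Phi_{a,1/a}(P))\approx(\tordva,R).
\]
\end{coro}
\begin{proof}
The map $x\mapsto x/\sqrt{a+|x|^2}$ is a diffeomorphism $\R^2\to U$. So,
up to a diffeomorphism of the target, $\Phi_{a,s}|_P$ does not depend on
$a$, and for $s=0$ it is the immersion of Lemma \ref{curve}. By
\eqref{seam}, the map $\Phi_{1,0}:\bar P\to\bar U\times\Theta$ is
transverse to the boundary and embeds $\dd\bar P$. Hence Lemma
\ref{stable} applies to the family $\Phi_{1,s}$. It shows that for small
$s$ and any $a$ the map $\Phi_{a,s}$ is an immersion with
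$(U\times\Theta,\Phi_{a,s}(P))\approx(\tordva,R)$.

Now take $s=1/a$. The immersion is Lagrangian by Lemma \ref{identity},
and it joins the half-cylinders smoothly by Lemma \ref{ends}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\epsilon_0$ so that the closed $2\epsilon_0$-balls around the
vertices are disjoint, lie in $\Int\Delta$, and meet $C$ only in three
radii each. Let $0<\epsilon\le\epsilon_0$. For each edge $e$ with
primitive vector $u$ take the cylinder
\[
\big((e\cap\Int\Delta)\smallsetminus U_\epsilon(V_C)\big)\times T_u .
\]

At a vertex $v$ choose integral affine coordinates centered at $v$ with
$A_v=\{x_3=\dots=x_n=0\}$. This is possible because $\Lambda_v$ is a
direct summand of $\Lambda$. Then
\[
\mu^{-1}(U_\epsilon(v))=U_\epsilon(v)\times(S^1)^2\times(S^1)^{n-2},
\]
and $\omega$ restricts there to $dx_1\wedge dy_1+dx_2\wedge dy_2$. For
each edge at $v$, the torus $T_u$ is the product of the corresponding
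circle in $(S^1)^2$ with $(S^1)^{n-2}$. Take the immersion $\Phi_{a,1/a}$
of Corollary \ref{vertex} for these three edges, with $a$ independent of
$\epsilon$. Multiply its $x$-component by $\epsilon$, which only rescales
$\omega$, and take the product with $(S^1)^{n-2}$. This Lagrangian piece
joins the three cylinders smoothly and satisfies (ii).

At a point of $\dd C$ we close up the cylinder in the chart
\eqref{chart}. The edge is $x_j=b_jr^2/2$ with small $r\ge0$, and $T_u$
is given by $\sum b_jy_j\equiv\pi$. There are two cases.

If $k=1$ and $b_1=2$, the cylinder is parametrized by $r>0$ and
$y\in T_u$ through
\[
\zeta_1=\sqrt2\,re^{iy_1},\qquad x_j=b_jr^2/2\quad(j>1),
\]
with $y_2,\dots,y_n$ unchanged. These formulas define an immersion for
small $r$ of either sign, including $r=0$, because $y_2,\dots,y_n$ are
local coordinates on $T_u$. The involution $(r,y_1)\mapsto(-r,y_1+\pi)$
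preserves $T_u$, acts freely, and leaves this immersion invariant. The
quotient is the required cap, and its part $r\ne0$ is the cylinder.

If $k=2$ and $b_1=b_2=1$, the closure of the cylinder is
\[
\zeta_2=-\bar\zeta_1\exp\Big(-i\sum_{j>2}b_jy_j\Big),\qquad
x_j=b_j|\zeta_1|^2/2\quad(j>2).
\]
This is a smooth graph over the product of a disk in the $\zeta_1$-plane
with $(S^1)^{n-2}$. In both cases the cap is Lagrangian by continuity.

Together these pieces form a Lagrangian immersion satisfying (i) and
(ii). It is proper, since it is made of finitely many compact pieces and
closed half-cylinders over rays.

Finally, let $\nu:L\to M_\Delta$ be the immersion obtained for
$\epsilon=\epsilon_0$. Choose a smooth family of diffeomorphisms
$g_\epsilon$ of $\Delta$ which are supported in the $2\epsilon_0$-balls,
preserve their radii, and act on the $\epsilon_0$-balls as homotheties
with ratio $\epsilon/\epsilon_0$. Then
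$\nu_\epsilon=(g_\epsilon\times\operatorname{id}_\Theta)\circ\nu$
parametrizes the Lagrangian constructed for $\epsilon$. It has the fixed
source $L$ and depends smoothly on $\epsilon$.
\end{proof}

\begin{rmk}
The disks $U_\epsilon(v)$ may also be taken with respect to a
non-Euclidean norm. One then runs the construction with Euclidean disks
of radius $c\epsilon$ for a small constant $c$. This only adds an outer
collar to the pair in (ii), which does not change its diffeomorphism
type.
\end{rmk}

\begin{thebibliography}{99}
\bibitem{Ch} J.~Chang, {\em Distinguished bases in the wrapped Floer
cohomology of tropical Lagrangian surfaces}, arXiv:2507.02646.

\bibitem{De} T.~Delzant, {\em Hamiltoniens p\'eriodiques et images
convexes de l'application moment}, Bull. Soc. Math. France 116 (1988),
315--339.

\bibitem{Ev} J.~D.~Evans, {\em Lectures on Lagrangian torus fibrations},
arXiv:2110.08643.

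\bibitem{GG} M.~Golubitsky and V.~Guillemin, {\em Stable mappings and
their singularities}, Graduate Texts in Mathematics 14, Springer, 1973.

\bibitem{Hi} J.~Hicks, {\em Tropical Lagrangian hypersurfaces are
unobstructed}, arXiv:1904.06005.

\bibitem{MR} C.~Y.~Mak and H.~Ruddat, {\em Tropically constructed
Lagrangians in mirror quintic threefolds}, Forum Math. Sigma 8 (2020),
e58.

\bibitem{Ma} D.~Matessi, {\em Lagrangian pairs of pants},
arXiv:1802.02993.

\bibitem{Mi05} G.~Mikhalkin, {\em Enumerative tropical algebraic geometry
in $\R^2$}, J. Amer. Math. Soc. 18 (2005), 313--377.

\bibitem{Mi} G.~Mikhalkin, {\em Examples of tropical-to-Lagrangian
correspondence}, arXiv:1802.06473.

\bibitem{TWZ} D.~Treumann, H.~Williams and E.~Zaslow, {\em Kasteleyn
operators from mirror symmetry}, arXiv:1810.05985.

\bibitem{Wo} C.~T.~Woodward, {\em Holomorphic disks and tropical
Lagrangians}, arXiv:2604.27079.

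\bibitem{Za} D.~Zagier, {\em The dilogarithm function}, in: Frontiers in
number theory, physics, and geometry II, Springer, 2007, 3--65.
\end{thebibliography}
\end{document}
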